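\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}[teo]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\f}{{\mathcal F}}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cvlaw}{\stackrel{\rm law}{\longrightarrow}}

\title{Short proofs for traveling fronts in mean-field last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs for the three main results of Comets, Quastel and Ram\'irez on the $N$-particle front of Brunet and Derrida. For jumps with an isolated atom at the top of their support, the correction of order $2^N(1-p)^{N^2}$ to the speed follows, in full generality, from one inequality for the number of leading particles. The Gumbel profile is shown to attract every jump law with an exponential upper tail, which removes a hypothesis, as those authors conjectured. Their Cauchy scaling limit needs a correction. We prove it on time scales $o(\ln N)$ and show that it fails on all others.
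\end{abstract}

\maketitle

\section{Definition of the model}

Let $\{\xi_{i,j}(t): 1\le i,j\le N,\ t\ge1\}$ be independent copies of a real random variable $\xi$. In the model of Brunet and Derrida \cite{BD04}, $N$ particles start from a deterministic configuration $X(0)\in\R^N$ and move by the rule
\begin{equation}\label{eq:model}
X_i(t+1)=\max_{1\le j\le N}\big\{X_j(t)+\xi_{i,j}(t+1)\big\}.
\end{equation}
Thus $X_i(t)$ is a last passage time in a layered graph whose consecutive layers, of $N$ vertices each, are completely connected. The location of the front and its profile are described by
$$
\Phi(X(t))=\ln\sum_{j=1}^N e^{X_j(t)},\qquad U_N(t,x)=\frac1N\sum_{i=1}^N{\bf 1}_{X_i(t)>x}.
$$
For integrable $\xi$, the front has a deterministic speed $v_N=\lim_t t^{-1}\Phi(X(t))$.

\medskip
The model was solved in \cite{BD04} for the Gumbel law $G(0,1)$, with distribution function $\exp(-e^{-x})$. Comets, Quastel and Ram\'irez \cite{CQR} then gave three results for large $N$. Later work concerns the speed when the top atom of $\xi$ vanishes with $N$ \cite{Co14} or when $\xi$ is of Weibull type \cite{CC}, the genealogy \cite{Co16}, and positive temperature \cite{CMR}. We know of no other proofs of the three results than those in \cite{CQR}. We take them in their original order, and use no lemma from these papers. The main simplification concerns the third one, which requires by far the longest argument in \cite{CQR}.

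\medskip
The first result is a scaling limit. Let $\S(\cdot)$ be the totally asymmetric Cauchy process, that is, the L\'evy process with
$$
\ln\E e^{iu\S(1)}=\int_0^\infty\big(e^{iux}-1-iux{\bf 1}_{x\le1}\big)\frac{dx}{x^2}.
$$
Given a sequence $m_N\to\infty$, put $b_N=N\int_{1/N}^\infty e^{-y}y^{-1}dy$ and $\beta_N=\ln b_N+Nb_N^{-1}\ln m_N$.

\begin{teo}\label{th:cauchy}
Let $\xi\sim G(0,1)$ and
$$
\varphi_N(\tau)=\frac{\Phi(X([m_N\tau]))-\Phi(X(0))-\beta_N[m_N\tau]}{m_N/\ln N}.
$$
\begin{itemize}
\item[(i)] If $m_N/\ln N\to0$, then $\varphi_N(\cdot)\cvlaw\S(\cdot)$ in the Skorohod $J_1$ topology.
\item[(ii)] Otherwise, there are no constants $c_N$ such that $\varphi_N(1)-c_N\cvlaw\S(1)$.
\end{itemize}
\end{teo}

\begin{rmk}\rm
Theorem 1.1 of \cite{CQR} asserts the convergence for every $m_N\to\infty$, with the centering $\beta_Nm_N\tau$. That statement cannot be proved as printed. Part (ii) forces $m_N=o(\ln N)$. In that range the integer part is needed in the centering, since omitting it adds a sawtooth of height $\beta_N\ln N/m_N\to\infty$. The term $\Phi(X(0))$ is needed too: it equals $\ln N$ when $X(0)=0$. The argument in \cite{CQR} uses the pointwise limit of the characteristic function of one step at the moving point $u/m_N$, and this is where a restriction on $m_N$ is missing.
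\end{rmk}

The second result concerns the profile. Let $F$ be the distribution function of $\xi$ and $\eps(x)=1+e^x\ln F(x)\in[-\infty,1]$. The condition $\eps(+\infty)=0$ means that $\P(\xi>x)\sim e^{-x}$.

\begin{teo}\label{th:profile}
Suppose that $\eps(x)\to0$ as $x\to+\infty$. Fix $t\ge2$ and $k\ge1$. For any initial configurations and any sets $K_N\subset\{1,\dots,N\}$ of cardinality $k$, as $N\to\infty$,
$$
\big(X_j(t)-\Phi(X(t-1));\ j\in K_N\big)\cvlaw G(0,1)^{\otimes k},
$$
and
$$
\sup_{x\in\R}\Big|U_N\big(t,\Phi(X(t-1))+x\big)-\big(1-e^{-e^{-x}}\big)\Big|\longrightarrow0\quad\text{in probability.}
$$
\end{teo}

Theorem 1.2 of \cite{CQR} assumes in addition that $-\delta^{-1}\le\eps\le1-\delta$ on $\R$ for some $\delta>0$. The remark closing Section 4 there conjectures that this is unnecessary. As in \cite{CQR}, we show that no single particle carries a substantial part of $e^{\Phi}$. We get this from the law of large numbers, in place of a coupling with Gumbel variables. A positive temperature analogue under a tail assumption alone is in \cite{CMR}.

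\medskip
The third result is Theorem 1.3 of \cite{CQR}, with the same hypotheses and conclusion.

\begin{teo}\label{th:gap}
Let $b<a$ and $p\in(0,1)$. Suppose that $\xi$ is integrable, that $\P(\xi=a)=p$ and $\P(\xi\le b)=1-p$, and that $\P(b-\eta<\xi\le b)>0$ for every $\eta>0$. Then, as $N\to\infty$,
$$
v_N=a-(a-b)\,2^N(1-p)^{N^2}\,(1+o(1)).
$$
\end{teo}

The proof in \cite{CQR} has three stages. Bernoulli jumps are treated by Kac's formula and a sum over excursions, controlled by powers of a $2\times2$ matrix. Lattice jumps are treated by hitting time estimates for a multinomial chain. General jumps are then discretized. We keep two ideas from there: the number of leaders has binomial transitions (see also \cite{Co14}), and states with few non-leaders should be separated from the others. The new step is to bound the probability that the front falls behind \emph{in terms of itself}, through Jensen's inequality. This bound does not depend on the configuration that follows such an event, so it applies to all jump laws at once. No invariant measure, hitting time or discretization is needed.

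\medskip
Section \ref{sec:prelim} contains two elementary facts for fixed $N$. Theorems \ref{th:cauchy}, \ref{th:profile} and \ref{th:gap} are proved in Sections \ref{sec:gumbel}, \ref{sec:profile} and \ref{sec:gap}, which can be read independently.

\section{Preliminaries for fixed $N$}\label{sec:prelim}

Let $\f_t$ be generated by the jumps up to time $t$, and let $M(t)=\max_iX_i(t)$.

\medskip
{\bf The speed.} Suppose that $\xi$ is integrable, and let
$$
\Gamma_{s,t}=\max_{j_s,\dots,j_t}\ \sum_{r=s+1}^t\xi_{j_r,j_{r-1}}(r).
$$
This array is integrable, stationary, ergodic and subadditive, and $\E\Gamma_{0,t}\ge t\E\xi$. By Kingman's subadditive ergodic theorem \cite{Ki}, $\Gamma_{0,t}/t$ converges a.s.\ and in $L^1$ to a constant. Iterating \eqref{eq:model} gives $|\Phi(X(t))-\Gamma_{0,t}|\le\ln N+\max_j|X_j(0)|$, and $M(t)=\Gamma_{0,t}$ when $X(0)=0$. Hence $v_N$ exists, does not depend on $X(0)$, and
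\begin{equation}\label{eq:speed}
v_N=\lim_{t\to\infty}t^{-1}\E M(t)\qquad\text{for }X(0)=0.
\end{equation}

{\bf One step seen from the front.} Put
$$
w_j(t)=e^{X_j(t)-\Phi(X(t))},\qquad Y_i(t)=X_i(t)-\Phi(X(t-1)).
$$
The weights $w_j(t)$ are positive and sum to one. By \eqref{eq:model}, given $\f_{t-1}$ the variables $Y_1(t),\dots,Y_N(t)$ are i.i.d., with distribution function
\begin{equation}\label{eq:step}
F_t(x)=\prod_{j=1}^NF(x-\ln w_j)=\exp\Big\{-e^{-x}\sum_{j=1}^Nw_j\big[1-\eps(x-\ln w_j)\big]\Big\},
\end{equation}
where $w_j=w_j(t-1)$. This identity is also the starting point in \cite[Section 4.2]{CQR}.

\section{The Gumbel distribution}\label{sec:gumbel}

\subsection{The front as a random walk}
Here $\eps\equiv0$, so \eqref{eq:step} shows that all the $Y_i(t)$ are independent and $G(0,1)$-distributed. List the variables $e^{Y_i(t)}$, one time after another, as $W_1,W_2,\dots$. They are i.i.d.\ with density $w^{-2}e^{-1/w}\le w^{-2}$ on $(0,\infty)$, and
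\begin{equation}\label{eq:walk}
\Phi(X(t))-\Phi(X(t-1))=\ln T_t,\qquad T_t=W_{(t-1)N+1}+\dots+W_{tN}.
\end{equation}
This representation is due to \cite{BD04}. The truncated mean is
$$
c(x)=\E[W_1;W_1\le x]=\int_{1/x}^\infty e^{-y}\frac{dy}y=\ln x-\gamma+o(1),\qquad x\to\infty,
$$
with $\gamma$ Euler's constant. Thus $b_N=Nc(N)$ and $\la:=N/b_N\sim1/\ln N$.

\subsection{Scaling limit for large $N$}
We use two classical theorems. The first is the stable limit theorem \cite[Theorem 3.7.2]{Du}: since $\P(W_1>w)\sim1/w$,
\begin{equation}\label{eq:stable}
\ell^{-1}(W_1+\dots+W_\ell)-c(\ell)\cvlaw\S(1),\qquad\ell\to\infty.
\end{equation}
The second is Skorohod's theorem \cite[Theorem 16.14]{Ka}: if $R^N$ are random walks with $R^N_{n_N}\cvlaw\S(1)$ for some integers $n_N\to\infty$, then $R^N_{[n_N\,\cdot\,]}\cvlaw\S(\cdot)$ in the $J_1$ topology.

\begin{proof}[Proof of Theorem \ref{th:cauchy} (i)]
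Let $n=[m_N]$. A linear time change by the factor $m_N/n\to1$ does not affect $J_1$ limits, so it is enough to show that $\varphi_N(1)\cvlaw\S(1)$. With $Z_t=(T_t-b_N)/N$, \eqref{eq:walk} gives
\begin{equation}\label{eq:phi}
\varphi_N(1)=\frac{n\la\ln N}{m_N}\Big(\frac1n\sum_{t=1}^n\frac{\ln(1+\la Z_t)}{\la}-\ln m_N\Big),
\end{equation}
and the prefactor tends to one. Since $c(N)+\ln m_N=c(Nn)+o(1)$, \eqref{eq:stable} with $\ell=Nn$ yields
$$
\frac1n\sum_{t=1}^nZ_t-\ln m_N=\frac1{Nn}\sum_{k=1}^{Nn}W_k-c(N)-\ln m_N\cvlaw\S(1).
$$
It remains to justify linearizing the logarithm. Fix $A\ge1$. With probability at least $1-1/A$, none of $W_1,\dots,W_{Nn}$ exceeds $ANn$. If the $W_k$ above this level are replaced by zero, $Z_t$ has mean $c(ANn)-c(N)\in[0,\ln(An)]$ and variance at most $An$, hence second moment at most $2An$. By Markov's inequality,
$$
\P\Big(\sum_{t=1}^nZ_t^2>A^2n^2\Big)\le\frac3A.
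$$
Outside this event $|\la Z_t|\le A\la n$, which tends to zero by hypothesis. As $|\ln(1+z)-z|\le z^2$ for $|z|\le1/2$, linearizing changes the bracket in \eqref{eq:phi} by at most $\la n^{-1}\sum_tZ_t^2\le A^2\la n$ for large $N$. Let $N\to\infty$ and then $A\to\infty$.
\end{proof}

\subsection{Longer time scales}
This subsection only serves to show that the restriction in (i) is necessary. We need the bound $\Var\ln T_1=O(1/\ln N)$. The exact asymptotics $\pi^2/(3\ln N)$ was found in \cite{BD04}; we include a proof of the bound.

\begin{proof}[Proof of Theorem \ref{th:cauchy} (ii)]
The Efron--Stein inequality \cite[Theorem 3.1]{BLM} says that a square integrable function $g$ of independent variables satisfies $\Var g\le\sum_i\E(g-g_i)^2$, whenever $g_i$ does not depend on the $i$-th variable. With $T'=W_1+\dots+W_{N-1}$, it gives
$$
\Var\ln T_1\le N\,\E\ln^2\Big(1+\frac{W_N}{T'}\Big)\le N\,\E\Big[\frac1{T'}\Big]\int_0^\infty\ln^2(1+y)\frac{dy}{y^2}.
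$$
If its terms larger than $N$ are dropped, $T'$ has mean $(1-1/N)b_N$ and variance at most $N^2$. So $\P(T'<b_N/2)\le16\la^2$ for $N\ge4$, by Chebyshev's inequality. Moreover $1/T'\le\min_{k<N}W_k^{-1}$, which is exponential with rate $N-1$. By the Cauchy--Schwarz inequality,
$$
\E\Big[\frac1{T'}\Big]\le\frac2{b_N}+\frac{\sqrt2}{N-1}\,4\la=O\Big(\frac1{N\ln N}\Big).
$$
This proves the bound, and so $\Var\varphi_N(1)=O(\ln N/m_N)$. If $m_N/\ln N\not\to0$, these variances are bounded along a subsequence. Any limit in law of $\varphi_N(1)-c_N$ then has finite variance, by Fatou's lemma applied to the difference of two independent copies. But $\S(1)$ has infinite variance.
\end{proof}

\section{The front profile for exponential tails}\label{sec:profile}

\begin{lem}\label{lem:weights}
If $\eps(x)\to0$ as $x\to+\infty$, then $w^*(t):=\max_jw_j(t)\to0$ in probability as $N\to\infty$, uniformly in $t\ge1$ and in $X(0)$.
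\end{lem}

\begin{proof}
Choose $x_0$ with $|\eps|\le1/2$ on $[x_0,\infty)$. Since all weights are at most one, \eqref{eq:step} gives
$$
1-\exp(-e^{-x}/2)\le1-F_t(x)\le2e^{-x},\qquad x\ge x_0.
$$
Fix $A\ge1$. By the upper bound, $\P(\max_ie^{Y_i(t)}>AN)\le2/A$ for large $N$. By the lower bound, given $\f_{t-1}$ the independent variables $e^{Y_i(t)}$ stochastically dominate a fixed variable $V\ge0$ with
$$
\P(V>y)=1-\exp\Big(-\frac1{2\max(y,e^{x_0})}\Big),\qquad y\ge0.
$$
As $\E V=\infty$, the law of large numbers shows that $\P(\sum_ie^{Y_i(t)}\le A^2N)\to0$. Now $w^*(t)=\max_ie^{Y_i(t)}/\sum_ie^{Y_i(t)}$, so $\P(w^*(t)>1/A)\le2/A+o(1)$, with $o(1)$ independent of $t$ and $X(0)$. Since $A$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:profile}]
The sum in \eqref{eq:step} differs from one by at most
$$
\sup\{|\eps(y)|:\ y\ge x-\ln w^*(t-1)\}.
$$
For $t\ge2$ this tends to zero in probability by Lemma \ref{lem:weights}. Hence $F_t(x)\to\exp(-e^{-x})$ in probability for each $x$. The joint distribution function of $(Y_j(t);j\in K_N)$ is $\E[F_t(x_1)\cdots F_t(x_k)]$, so bounded convergence gives the first claim.

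Given $\f_{t-1}$, the variable $U_N(t,\Phi(X(t-1))+x)$ has mean $1-F_t(x)$ and variance at most $1/N$. This gives the second claim for fixed $x$. The profile is monotone with values in $[0,1]$, and its limit decreases continuously from $1$ to $0$. Uniformity therefore follows by comparison on a finite grid.
\end{proof}

\section{Front speed for jumps with a gap}\label{sec:gap}

We assume the hypotheses of Theorem \ref{th:gap}, take $X(0)=0$, and write
$$
q=1-p,\qquad r_N=2^Nq^{N^2},\qquad D_t=a+M(t-1)-M(t)\ge0.
$$
By \eqref{eq:speed}, $a-v_N$ is the Ces\`aro limit of $\E D_t$. It is thus enough to show that
\begin{equation}\label{eq:goal}
\E D_t=(a-b)\,r_N\,(1+o(1))\qquad\text{as }N\to\infty,\text{ uniformly in }t\ge2.
\end{equation}

\subsection{The number of leaders}
A \emph{leader} at time $t$ is a particle located at $M(t)$. Let $L_t\ge1$ be the number of leaders, so that $L_0=N$. Say that particle $i$ is \emph{missed} at time $t+1$ if $\xi_{i,j}(t+1)\le b$ for all leaders $j$ of time $t$. Given $\f_t$, the particles are missed independently, each with probability $q^{L_t}$. Let $H_{t+1}$ be the number of missed particles.

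A particle reaches $M(t)+a$ exactly when it is not missed. Therefore
\begin{equation}\label{eq:alt}
H_{t+1}<N\quad\Longrightarrow\quad D_{t+1}=0\ \text{ and }\ L_{t+1}=N-H_{t+1}.
\end{equation}
When $H_{t+1}=N$, all we use about the new configuration is that $L_{t+1}\ge1$. The quantity to estimate is
$$
\rho=\sup_{t\ge0}\P(H_{t+1}=N)=\sup_{t\ge0}\E\,q^{NL_t}.
$$

\begin{lem}\label{lem:key}
For $t\ge0$ and $1\le h\le N$,
\begin{equation}\label{eq:jensen}
\P(L_t\le N-h)\le N^h\rho^{h/N}.
\end{equation}
Moreover, $\rho\le(1+o(1))\,r_N$ as $N\to\infty$.
\end{lem}

\begin{proof}
For $t=0$, \eqref{eq:jensen} is trivial. For $t\ge1$, the event $L_t\le N-h$ forces at least $h$ particles to be missed at time $t$. By a union bound and Jensen's inequality, its probability is at most $\binom Nh\E q^{hL_{t-1}}\le N^h\rho^{h/N}$.

For the second claim we may suppose $\rho\ge r_N$, that is,
\begin{equation}\label{eq:wlog}
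q^N\le\rho^{1/N}/2.
\end{equation}
Since $\P(H_{t+1}=k\mid\f_t)\le\binom Nkq^{kL_t}$, \eqref{eq:alt} and the binomial formula give
$$
\E\big[q^{NL_{t+1}}\mid\f_t\big]\le\sum_{k=0}^{N-1}\binom Nkq^{kL_t}q^{N(N-k)}+q^{NL_t}q^N=q^{NL_t}f(N-L_t),
$$
where $f(h)=(1+q^h)^N-1+q^N$. The function $f$ decreases, with $f(0)\le2^N$ and $f(1)\le(1+q)^N$. For $K=[\sqrt N]$ we have $f(K)\to0$, because $Nq^K\to0$.

Take expectations, and split according to whether $N-L_t$ is zero, lies in $[1,K]$, or exceeds $K$. Using \eqref{eq:jensen} in the middle range,
$$
\E\,q^{NL_{t+1}}\le r_N+(1+q)^N\sum_{h=1}^Kq^{N(N-h)}N^h\rho^{h/N}+f(K)\rho.
$$
By \eqref{eq:wlog}, the $h$-th summand is at most $2^{-N}(2N)^h\rho$. Take the supremum over $t$, noting that $\E q^{NL_0}\le r_N$ as well:
$$
\rho\le r_N+\Big[K(2N)^K\Big(\frac{1+q}2\Big)^N+f(K)\Big]\rho.
$$
The bracket tends to zero, since $q<1$ and $K(2N)^K=e^{o(N)}$.
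\end{proof}

\subsection{Proof of Theorem \ref{th:gap}}

{\bf Upper bound in \eqref{eq:goal}.} Let $J$ be the leader of smallest index at time $t$. By \eqref{eq:alt},
$$
D_{t+1}\le\big(a-\max_i\xi_{i,J}(t+1)\big)\,{\bf 1}_{H_{t+1}=N}.
$$
Given $\f_t$ and $\{H_{t+1}=N\}$, the $N$ variables $\xi_{i,J}(t+1)$ are independent, with the law of $\xi$ conditioned on $\xi\le b$. This law is integrable and has essential supremum $b$. By monotone convergence, the mean $\mu_N$ of their maximum tends to $b$. Lemma \ref{lem:key} now gives
$$
\E D_{t+1}\le(a-\mu_N)\,\rho\le(a-b)\,r_N\,(1+o(1)).
$$

{\bf Lower bound in \eqref{eq:goal}.} Let $B$ be the event that, for each $i$, either all incoming jumps $\xi_{i,\cdot}(t+1)$ or all outgoing jumps $\xi_{\cdot,i}(t+2)$ are at most $b$. Different values of $i$ involve disjoint sets of jumps, so
$$
\P(B)=(2q^N-q^{2N})^N=r_N(1-q^N/2)^N.
$$
This choice between two sides at each of the $N$ vertices is the origin of the factor $2^N$.

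On $B$, every path from time $t$ to time $t+2$ uses a jump at most $b$, hence $D_{t+1}+D_{t+2}\ge a-b$. Let $B'$ be the part of $B$ on which some jump at time $t+1$ equals $a$. It is independent of $\f_t$, and $\P(B')\ge\P(B)-q^{N^2}$. On $B'\cap\{L_t=N\}$ we have $D_{t+1}=0$, and so $D_{t+2}\ge a-b$. By \eqref{eq:jensen} with $h=1$, $\P(L_t<N)\le N\rho^{1/N}$, which is at most $3Nq^N$ for large $N$ by Lemma \ref{lem:key}. Thus
$$
\E D_{t+2}\ge(a-b)\,(1-3Nq^N)\,\big[(1-q^N/2)^N-2^{-N}\big]\,r_N=(a-b)\,r_N\,(1+o(1)).
$$
Neither error term depends on $t$. This proves \eqref{eq:goal}, and the theorem. \qed

\end{document}
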